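\documentclass[10pt]{amsart}

\title[Orbit maps and geometric types]{Orbit maps and geometric types for supercuspidal representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Qbar}{{\bar{\mathbb{Q}}}}
\newcommand{\EE}{\bar{\mathbb{Q}}_\ell}
\newcommand{\oK}{{}^\circ\! K}
\newcommand{\orho}{{}^\circ\!\rho}
\newcommand{\uG}{\underline{G}}
\newcommand{\cs}[1]{{\mathcal{#1}}}
\newcommand{\DD}[2]{\mathsf{D}^b_{c,#1}(#2;\EE)}
\newcommand{\KD}[1]{\mathsf{K}_{\Qbar}\DD{#1}{#1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
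\DeclareMathOperator{\id}{id}

\begin{document}

\begin{abstract}
Cunningham and Roe proved, under two hypotheses, that the character of one of Jiu-Kang Yu's supercuspidal types is the trace of Frobenius of a linear combination of conjugation-equivariant complexes on a Greenberg transform.
We give a short proof of their theorem that needs neither hypothesis.
The complexes are direct images of the constant sheaf along orbit maps, and their traces are found by counting points.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Jiu-Kang Yu's construction of supercuspidal representations \cite{Yu01} passes through a chain of compact groups $\oK^0\subseteq\cdots\subseteq\oK^d$, each carrying a representation $\orho_i$; the last pair $(\oK^d,\orho_d)$ is a type.
In \cite{Yu15} he realized $\oK^i$ as the group of integral points of a smooth group scheme $\uG^i$.
Thus $\oK^i$ is also the group of rational points of a group scheme over the residue field $k$, the Greenberg transform $G^i$ of $\uG^i$, and one may ask whether the character of $\orho_i$ comes from equivariant sheaves on $G^i$.

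The main theorem of Cunningham \& Roe \cite[Theorem 5.2]{CR} answers this question for a class of types.
It provides a $\Qbar$-linear combination $\cs{F}^i$ of conjugation-equivariant complexes on $G^i$ whose trace of Frobenius is
\begin{equation}\label{eqn:goal}
t_{\cs{F}^i}=\Tr(\orho_i).
\end{equation}
They call $(\uG^d,\cs{F}^d)$ a \emph{geometric type}.
Their proof geometrizes each ingredient of $\orho_i$ and then repeats Yu's recursion with sheaves.
It draws on Lusztig's character sheaves for connected and disconnected reductive groups \cite{Lus86,Lus03}, on the geometric Weil representation of Gurevich \& Hadani \cite{GH}, and on the theory of commutative character sheaves developed in \cite[\S\S 2--3]{CR}.
These tools impose two hypotheses, \textbf{H0} and \textbf{H1}, which we recall in Section~\ref{ssec:review}.

In this paper we prove \eqref{eqn:goal} for every Yu type datum, without any of these tools and without recursion.
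The representation $\orho_i$ factors through a representation $\rho$ of $H(k)$, where $H$ is a Greenberg transform of finite level.
We take $\cs{F}^i$ to be the pullback of
\begin{equation}\label{eqn:formula}
\frac{1}{|H(k)|}\sum_{x\in H(k)}\Tr\rho(x)\,\big[(c_x)_!\,\EE\big],
\qquad c_x:H\to H,\quad g\mapsto gxg^{-1}.
\end{equation}
To check this formula one needs only equivariant direct images and the Grothendieck trace formula.
Both are also used in the recursive step of the proof in \cite{CR}.

The ideas behind \eqref{eqn:formula} have precedents.
The complex $(c_x)_!\EE$ is the average of the skyscraper sheaf at $x$ under conjugation, and averaging is a standard operation \cite{BL}, \cite[\S\S 5--6]{BD}.
Boyarchenko \cite{Boy} compares it, for unipotent groups, with induction of class functions.
The use of sheaves on single conjugacy classes to span a space of class functions is familiar from Lusztig's treatment of unipotent classes \cite[\S 24.2]{Lus86}.
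That method uses Lang's theorem to list the rational classes in a geometric class, and separates them by twisted characters of the component group of a centralizer.
Pushing forward from the whole group makes both steps unnecessary, and works equally well when $H$ is disconnected.
The spanning statement in Proposition~\ref{prop:class} may well be known to experts; our contribution is to prove the theorem of \cite{CR} in this way and to remove its hypotheses.

A trace function does not determine a class in the Grothendieck group, and we do not claim that \eqref{eqn:formula} is the class constructed in \cite{CR}.
Nor do we claim that our complexes are perverse or that they compute characters over extensions of $k$; no such property is part of \cite[Theorem 5.2]{CR}.
Character sheaves on parahoric subgroups, which are much finer objects, have since been constructed by Bezrukavnikov \& Chan \cite{BC} and by Ivanov, Nie \& Yu \cite{INY}.
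For unramified tori and large residue fields, their traces are compared with deep level Deligne--Lusztig characters in those papers and in \cite{ZYu}.
The classification of commutative character sheaves in \cite{CR} has its own interest, and is neither used nor reproved here.

\bigskip

The paper is organized as follows.
Section~\ref{sec:defs} states the two facts about sheaves that we use.
In Section~\ref{sec:class} we geometrize all class functions on an affine algebraic group over $k$, and add some comments on the coefficients.
In Section~\ref{sec:types} we pull back to the Greenberg transform and obtain the main result, Theorem~\ref{thm:geotypes}.

\section{Recollections and notation}\label{sec:defs}

Fix a finite field $k$ and a prime $\ell$ invertible in $k$, and let $\Qbar$ be the algebraic closure of $\mathbb{Q}$ in $\EE$.
An \emph{algebraic group} will be a smooth affine group scheme of finite type over $k$, not necessarily connected.

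If an algebraic group $H$ acts on a separated $k$-scheme $X$ of finite type, we write $\DD{H}{X}$ for the bounded constructible equivariant derived category, that is, the derived category of the stack $[X/H]$; see \cite{BL,LO}.
It contains the constant sheaf $\EE$.
Our complexes are defined over $k$, so they are in particular Weil complexes.
The trace function of a complex $\cs{A}$ is
\[
t_{\cs{A}}(x)=\sum_j(-1)^j\Tr\big(\operatorname{Fr}_x \mid \cs{H}^j(\cs{A})_{\bar x}\big),\qquad x\in X(k),
\]
where $\operatorname{Fr}_x$ is the geometric Frobenius.
We use the following standard facts, in which all functors are derived.
\begin{enumerate}
\item[\textbf{D1}]
An $H$-equivariant morphism $u:X\to Y$ induces a functor
\[
u_!:\DD{H}{X}\to\DD{H}{Y}.
\]
A morphism $u:X\to Y$ that is equivariant along a homomorphism $H\to H'$ induces a functor $u^*:\DD{H'}{Y}\to\DD{H}{X}$.
On underlying complexes these are the usual $u_!$ and $u^*$.
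See \cite[Part I]{BL}, and \cite{LO} for the $\ell$-adic setting.
\item[\textbf{D2}]
For any $k$-morphism $u:X\to Y$ we have $t_{u^*\cs{B}}=t_{\cs{B}}\circ u$ and
\[
t_{u_!\EE}(y)=\#\{x\in X(k) : u(x)=y\},\qquad y\in Y(k).
\]
The second identity is the Grothendieck trace formula for the fibre over $y$; see \cite[Sommes trig., \S 1]{SGA}.
\end{enumerate}

In the notation $\DD{H}{H}$ the action is always conjugation.
As in \cite[\S 4.2]{CR}, we write $\KD{H}$ for the Grothendieck group of this category tensored with $\Qbar$.
Trace functions are additive in distinguished triangles, so $\cs{A}\mapsto t_{\cs{A}}$ extends $\Qbar$-linearly to $\KD{H}$.

\section{Geometrizing class functions on algebraic groups}\label{sec:class}

Throughout this section $H$ is an algebraic group and $N=|H(k)|$.

\subsection{Main construction}\label{ssec:main}

For $x\in H(k)$, define $c_x:H\to H$ by $c_x(g)=gxg^{-1}$.
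Since
\[
c_x(hg)=h\,c_x(g)\,h^{-1},
\]
the morphism $c_x$ is equivariant when $H$ acts by left translation on the source and by conjugation on the target.
By \textbf{D1}, we may make the following definition.

\begin{definition}\label{def:orbit}
The \emph{orbit complex} of $x\in H(k)$ is $\cs{E}_x=(c_x)_!\,\EE\in\DD{H}{H}$.
\end{definition}

\begin{proposition}\label{prop:class}
Let $f:H(k)\to\Qbar$ be a class function on the finite group $H(k)$.
Then $f$ is the trace function of
\[
\cs{F}_f=\frac1N\sum_{x\in H(k)}f(x)\,[\cs{E}_x]\ \in\ \KD{H}.
\]
\end{proposition}

\begin{proof}
Fix $y\in H(k)$.
By \textbf{D2}, $t_{\cs{E}_x}(y)$ is the number of $g\in H(k)$ with $gxg^{-1}=y$.
Each $g\in H(k)$ is counted for exactly one $x$, namely $x=g^{-1}yg$.
Therefore
\[
t_{\cs{F}_f}(y)=\frac1N\sum_{g\in H(k)}f(g^{-1}yg)=f(y). \qedhere
\]
\end{proof}

This proposition is all that Section~\ref{sec:types} requires.

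\begin{remark}
The equivariance of $\cs{E}_x$ can be seen directly.
Let $m$, $a$ and $p_2$ be multiplication, conjugation and the second projection $H\times H\to H$.
Both squares in
\[
\begin{tikzcd}
H \arrow{d}[swap]{c_x} & H\times H \arrow{l}[swap]{m} \arrow{r}{p_2} \arrow{d}{\id\times c_x} & H \arrow{d}{c_x}\\
H & H\times H \arrow{l}[swap]{a} \arrow{r}{p_2} & H
\end{tikzcd}
\]
are cartesian, the left one because $hyh^{-1}=c_x(g)$ is equivalent to $y=c_x(h^{-1}g)$.
Base change then gives $a^*\cs{E}_x\cong(\id\times c_x)_!\,\EE\cong p_2^*\cs{E}_x$, as required in \cite[\S 4.1]{CR}.

Note that $f$ need not be constant on geometric conjugacy classes.
If $y\in H(k)$ is conjugate to $x$ over $\bar k$ but not over $k$, then the fibre $c_x^{-1}(y)$ is nonempty but has no rational point, so $t_{\cs{E}_x}(y)=0$.
\end{remark}

\subsection{Coefficients}\label{ssec:coefficients}

When $f$ is a character, the coefficients in $\cs{F}_f$ can be absorbed into the action of Frobenius.

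\begin{corollary}\label{cor:single}
Let $\rho$ be a finite-dimensional representation of $H(k)$ over $\EE$.
\begin{enumerate}
\item There is a complex $\cs{A}_\rho\in\DD{H}{H}$ with trace function $N\Tr\rho$.
\item There is a conjugation-equivariant constructible Weil sheaf on $H$ with trace function $\Tr\rho$.
\end{enumerate}
\end{corollary}

\begin{proof}
An automorphism $T$ of a finite-dimensional $\EE$-vector space defines a Weil sheaf on $\Spec k$ on which Frobenius acts by $T$.
Its pullback $T^{\deg}$ to $H$ is equivariant, has constant trace function $\Tr T$, and is defined over $k$ if $T$ has finite order.
By Proposition~\ref{prop:class}, the objects
\[
\cs{A}_\rho=\bigoplus_{x\in H(k)}\cs{E}_x\otimes\rho(x)^{\deg}
\qquad\text{and}\qquad
\bigoplus_j\cs{H}^j(\cs{A}_\rho)\otimes\big((-1)^j/N\big)^{\deg}
\]
have the required traces.
\end{proof}

\begin{remark}
For complexes defined over $k$, the factor $N$ in (1) cannot always be replaced by $1$.
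Consider the example of \cite[\S 4.2]{CR}, in which $H=\SL_2$ over $\mathbb{F}_3$ and $\chi$ is a character of $H(k)$ of order $3$, and take $\ell=2$.
The element $v=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ is conjugate to $v^{-1}$ by $\operatorname{diag}(\sqrt{-1},-\sqrt{-1})\in H(\mathbb{F}_9)$.
So for any $\cs{A}\in\DD{H}{H}$, the square of Frobenius has the same eigenvalues on the stalks at $v$ and $v^{-1}$.
The eigenvalues of Frobenius lie in $\bar{\mathbb{Z}}_2$, and squaring is additive and injective modulo the maximal ideal.
Hence $t_{\cs{A}}(v)\equiv t_{\cs{A}}(v^{-1})$ modulo that ideal.
But $\ker\chi$ has order $8$ and $v$ has order $3$, so $\chi(v)-\chi(v^{-1})=\pm\sqrt{-3}$ is a unit.
Thus $t_{\cs{A}}\neq\chi$.
\end{remark}

\section{Application to types for \texorpdfstring{$p$}{p}-adic groups}\label{sec:types}

Let $R$ be the ring of integers of a non-archimedean local field, with maximal ideal $\mathfrak{p}$ and residue field $k$.

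\subsection{Representations of smooth group schemes}\label{ssec:greenberg}

Let $\uG$ be a smooth affine group scheme of finite type over $R$.
Its Greenberg transform of level $r$ is an algebraic group $G_r$ over $k$, and its full Greenberg transform is $G=\varprojlim_r G_r$; see \cite{BGA}.
On $k$-points, the homomorphism $\pi_r:G\to G_r$ is the reduction map
\[
G(k)=\uG(R)\longrightarrow\uG(R/\mathfrak{p}^{r+1})=G_r(k).
\]
Just as in \cite[\S 5.4]{CR}, we obtain elements of $\KD{G}$ by pulling back elements of $\KD{G_r}$ along $\pi_r$.

\begin{proposition}\label{prop:smooth}
Let $\rho$ be a finite-dimensional representation of $\uG(R)$ over $\EE$ with open kernel.
Then $\Tr\rho=t_{\cs{F}}$ for some $\cs{F}\in\KD{G}$.
\end{proposition}

\begin{proof}
The kernels of the reduction maps form a basis of neighbourhoods of the identity in $\uG(R)$, so $\rho$ is trivial on the kernel of $\pi_r:G(k)\to G_r(k)$ for some $r$.
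This map is surjective by Hensel's lemma, since $\uG$ is smooth.
Hence $\Tr\rho=f\circ\pi_r$, where $f$ is the character of a representation of the finite group $G_r(k)$.
The values of $f$ are sums of roots of unity, so they lie in $\Qbar$.
Apply Proposition~\ref{prop:class} with $H=G_r$ and set $\cs{F}=\pi_r^*\cs{F}_f$.
Then $t_{\cs{F}}=f\circ\pi_r=\Tr\rho$.
\end{proof}

\subsection{Yu's types and their models}\label{ssec:review}

We recall the objects that appear in the statement of the theorem, following \cite[\S 5.3]{CR}.
As in that paper, $R$ is now the ring of integers of a $p$-adic field, and we identify $\mathbb{C}$ with $\EE$ as abstract fields.

A \emph{Yu type datum} $(\oK^i,\orho^0,\varphi^i,d)$, coming from \cite[\S 15]{Yu01}, comprises compact $p$-adic groups $\oK^0\subseteq\cdots\subseteq\oK^d$, a finite-dimensional smooth representation $\orho^0$ of $\oK^0$, and a quasicharacter $\varphi^i$ of each $\oK^i$.
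Yu sets $\orho_0=\orho^0\otimes\varphi^0$.
He obtains $\orho_{i+1}$ by tensoring $\orho_i$ with the inflation of a Heisenberg--Weil representation of a finite group, descending the result from a compact semidirect product $\oK^i\ltimes J_{i+1}$ to its quotient $\oK^{i+1}$, and twisting by $\varphi^{i+1}$.
Each of these operations preserves smoothness and finite-dimensionality.
So, for every $i$:
\begin{enumerate}
\item[\textbf{T1}] the representation $\orho_i$ of $\oK^i$ is finite-dimensional and has open kernel.
\end{enumerate}
The schemes on which geometric types live are defined by means of Yu's models \cite[Proposition 10.2]{Yu15}:
\begin{enumerate}
\item[\textbf{T2}] $\uG^i$ is a smooth affine group scheme of finite type over $R$ with $\uG^i(R)=\oK^i$ as topological groups, and $G^i$ is its Greenberg transform.
\end{enumerate}

The theorem in \cite{CR} makes two further assumptions.
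Hypothesis \textbf{H0} asks that the reductive quotient of the special fibre of $\uG^0$ have cyclic geometric component group.
Hypothesis \textbf{H1} concerns each Greenberg transform $G^i_{r_i}$, where $r_i$ is the level of $\varphi^i$.
It asks that this group be reductive with cyclic geometric component group, or else that $\varphi^i$ be trivial on the rational points of its derived group.
We assume neither.

\subsection{Geometrization of the characters of Yu's types}\label{ssec:geotypes}

\begin{theorem}\label{thm:geotypes}
For every Yu type datum $(\oK^i,\orho^0,\varphi^i,d)$ and every $0\le i\le d$, there exists $\cs{F}^i\in\KD{G^i}$ with
\[
t_{\cs{F}^i}=\Tr(\orho_i)
\]
as functions on $G^i(k)=\oK^i$.
\end{theorem}

\begin{proof}
By \textbf{T1} and \textbf{T2}, Proposition~\ref{prop:smooth} applies with $\uG=\uG^i$ and $\rho=\orho_i$.
\end{proof}

\begin{remark}
Pulling back the objects of Corollary~\ref{cor:single} instead of $\cs{F}_f$ shows that $\cs{F}^i$ may be chosen to be a rational multiple of a single equivariant complex defined over $k$.
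It also shows that $\Tr(\orho_i)$ is the trace function of a single conjugation-equivariant Weil sheaf on $G^i$.
\end{remark}

\end{document}
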